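\documentclass[prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Condensation temperature of a trapped Bose gas beyond the mean-field approximation: all logarithmic terms through fourth order in the scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the condensation temperature $T_c$ of a dilute Bose gas in a wide harmonic trap, with critical fluctuations included. The shift of $T_c$ is known through second order in the ratio $a/\lambda$ of the scattering length to the thermal wavelength. We obtain all its logarithmic terms through fourth order. The term with the highest power of the logarithm, $[1024\pi^2/9\zeta(3)](a/\lambda)^4\ln^3(a/\lambda)$, comes from the critical core of the cloud and is absent in mean-field theory. The coefficients do not depend on the shape of the potential, and their only non-perturbative input is the lattice number that already enters at second order. The pure third and fourth powers of $a/\lambda$ are not universal and are not computed. We comment on the measurements in $^{39}$K.
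\end{abstract}

\maketitle

The thermodynamics of a weakly repulsive Bose gas has been expanded in the scattering length $a$ since the work of Huang, Yang and Luttinger \cite{HYL}. Near condensation this expansion is obstructed by critical fluctuations. In a uniform gas they already determine the first-order shift of the transition temperature \cite{Baym}. Lattice simulations give $\Delta T_c/T_c^0\simeq1.32\,an^{1/3}$ at density $n$ \cite{AM}, and the second order was found in \cite{AMT}.

In a harmonic trap only the center of the cloud is critical. For $N$ atoms of mass $m$ and mean trap frequency $\omega$, the ideal gas condenses at $k_BT_c^0=\hbar\omega[N/\zeta(3)]^{1/3}$. With
\be
\lambda_T=\sqrt{2\pi\hbar^2/mk_BT},\qquad x_0=a/\lambda_{T_c^0},
\ee
the first-order shift is the mean-field one, $\Delta T_c/T^0_c=b_1x_0$ with $b_1=-3.426032$ \cite{GPS}. Measurements in $^{39}$K up to $x_0\simeq0.04$ confirm this slope, and are fitted by adding a term $b_2x_0^2$ with $b_2=46\pm5$ \cite{Smith}.

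Briscese \cite{Briscese} expressed the mean-field shift as a single integral. Its expansion has $b_2=18.776$, followed by a non-analytic remainder whose form was left undetermined. He attributed the disagreement with the data to an inelastic width of the Feshbach resonance. Mean-field theory, however, ceases to be exact at second order, where Arnold and Tom\'a\v sik \cite{AT} found
\be\label{second}
\frac{\Delta T_c}{T_c^0}=b_1x_0+\left[-\frac{32\pi\zeta(2)}{3\zeta(3)}\ln x_0+{\rm const}\right]x_0^2+\dots
\ee
They observed that the next order depends on more than $a$, and that the density of the critical core first matters at fourth order. The contribution of the core was studied for power-law traps in \cite{ZMK}. To our knowledge, (\ref{second}) is the furthest that the exact expansion has been carried for the harmonic trap.

Here we show that the non-analytic part of the exact shift remains universal for two more orders, and we compute it. We first find the logarithms of the critical chemical potential, carrying the matching of \cite{AT,AMT} one loop further. We then integrate the density over the outer cloud and over the core. The result is Eq.~(\ref{final}). The limit $N\to\infty$ is taken first, and then $a/\lambda_T\to0$ for a fixed repulsive potential of finite range. As in \cite{AT,AMT}, this is an asymptotic calculation in effective field theory, and not a rigorous theorem on the $N$-body Hamiltonian.

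Let us measure energies in units of $k_BT$ and lengths in units of $\lambda_T$. We write $x=a/\lambda_T$, $L=\ln x$, $\zeta_\nu=\zeta(\nu)$ and $g_\nu(\alpha)=\sum_{k\ge1}k^{-\nu}e^{-k\alpha}$, and $\gamma_E$ is Euler's constant. Let $D(\mu)$ be the exact density of the uniform gas and $\mu_c$ its critical chemical potential. In a wide trap the gas is locally uniform, and it condenses when $\mu=\mu_c$ at the center. Integrating over the value $v$ of the trap potential gives
\be\label{N}
\frac{T_c}{T_c^0}=\left(\frac{\zeta_3}{\cN}\right)^{1/3},\qquad
\cN(x)=\frac1{\Gamma(3/2)}\int_0^\infty dv\,v^{1/2}D(\mu_c-v),
\ee
with $x$ evaluated at $T_c$. The mean-field version of $\cN$ is, up to normalization, the integral of \cite{Briscese}.

We begin with $\mu_c$. The uniform gas and its static long-wavelength mode are described by the actions
\be\label{actions}
S=\int_0^1\!d\tau\!\int\!d^3r\left[\psi^*\Big(\partial_\tau-\frac{\nabla^2}{4\pi}-\mu\Big)\psi+x|\psi|^4\right],\qquad
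S_3=\int\!d^3r\left[\frac{Z}{4\pi}|\nabla\psi|^2+R|\psi|^2+y|\psi|^4\right],
\ee
both in dimensional regularization. For $Z=1$, $S_3$ is the O(2) model with mass parameter $r=4\pi R$ and coupling $u=96\pi^2y$. In the $\overline{\rm MS}$ scheme at scale $M$ it is critical at \cite{AM,AT,AMT}
\be\label{Rc}
R_c=32\pi y^2\left[\ln\frac{M}{32\pi^2y}+72\pi^2\cR\right],\qquad \cR=0.001920(2),
\ee
where $\cR$ is the lattice value of $r_c/u^2$ at $M=u/3$.

The leading operators omitted from $S_3$ are $|\psi|^2|\nabla\psi|^2$ and $|\nabla^2\psi|^2$, with coefficients $O(x^2)$, and $|\psi|^6$, with coefficient $O(x^3)$. Critical momenta are $O(x)$, so these operators change $R_c$ only at fifth order or beyond. The parameters $Z$, $R$ and $y$ are fixed by thermal momenta. For $M=1$ they are power series in $x$ and $\mu$, apart from a three-body logarithm treated below. Every other logarithm in $\mu_c$ therefore comes from (\ref{Rc}). To reach fourth order we need $Z$, $y/x$ and $Z_\mu=-\partial R/\partial\mu$ through $O(x^2)$.

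Tadpoles are summed by using $\alpha=4xD-\mu$ in the propagator,
\be
G(\tau,{\bf r})=\sum_{j\ge0}(j+\tau)^{-3/2}e^{-\alpha(j+\tau)-\pi r^2/(j+\tau)},\qquad \bar G(\tau,{\bf r})=G(1-\tau,{\bf r}).
\ee
In the matching, each diagram is expanded in $\alpha$ and in the external momenta, and is continued in the dimension $d$ \cite{AT,AMT}. At the transition $\alpha=O(x^2L)$, so the dependence of $Z$, $y/x$ and $Z_\mu$ on $\alpha$ is beyond our order. The one-loop sum-integrals are \cite{AMT}
\be\label{oneloop}
D=\zeta_{3/2}-\zeta_{1/2}\alpha+\dots,\qquad
\Pi_0=\sum\!\!\!\!\!\!\!\int\frac1{(ik_0+\epsilon)^2}=\zeta_{1/2},\qquad
\Pi_1=\sum\!\!\!\!\!\!\!\int\frac1{k_0^2+\epsilon^2}=2\zeta_{1/2},
\ee
with $\epsilon=k^2/4\pi$. We abbreviate $\theta=\zeta_{1/2}x$.

The static two-loop self-energy is $\Sigma=-8x^2\int d\tau\,d^3r\,e^{i{\bf k}\cdot{\bf r}}G^2\bar G$. Let $t$ be the proper time of $\bar G$. The proper times of the other two lines are then $A-t$ and $B-t$, with $A$ and $B$ positive integers. The Gaussian integral over ${\bf r}$ gives
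\be\label{sunset}
\Sigma=-8x^2\sum_{A,B\ge1}\int_0^{\min(A,B)}\frac{dt}{Q^{3/2}}\exp\left[-\alpha(A+B-t)-\epsilon\,\frac{t(A-t)(B-t)}{Q}\right],\qquad Q=AB-t^2 .
\ee
At $\alpha=\epsilon=0$, the terms of $\partial_\alpha\Sigma/8x^2$ and $\partial_\epsilon\Sigma/8x^2$ with $C=B-A>0$ integrate respectively to
\be\label{terms}
\frac1{\sqrt{AB}}+\frac{A}{B\sqrt{AC}},\qquad\qquad
\frac1{3\sqrt{AB}}-\frac{C}{3B\sqrt{AC}}.
\ee
For $A=B$ only the first term of each expression remains.

To continue such a sum in $d$, we group its terms in shells $\max(A,B)=n$, expand each shell in powers of $n$, and replace $\sum n^{-\nu}$ by $\zeta_\nu$. A pole at $d=3$ could only come from the power $n^{2-d}$. This power is absent for every $d$, because the diagonal term cancels the Euler--Maclaurin end-point terms of the two triangles $A<B$ and $A>B$. We may thus work directly at $d=3$.

The sum of $(AB)^{-1/2}$ is $\zeta_{1/2}^2$. By the symmetry $A\leftrightarrow C$, the sums of $A/(B\sqrt{AC})$ and of $C/(B\sqrt{AC})$ over both triangles also equal $\zeta_{1/2}^2$. Hence $\partial_\alpha\Sigma=16\theta^2$ and $\partial_\epsilon\Sigma=0$. Since $R=\alpha+\Sigma$, and (\ref{oneloop}) gives $\partial\alpha/\partial\mu=-1/(1+4\theta)$, we obtain
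\be\label{Z}
Z=1+O(x^3),\qquad Z_\mu=\frac{1+16\theta^2}{1+4\theta}+O(x^3).
\ee

The coupling $y$ is the coefficient of $n_0^2$ in the effective potential of a static background of density $n_0$. The background shifts $\alpha$ by $4xn_0$. It also induces an anomalous propagator $-2xn_0F$, where $F=1/(k_0^2+\epsilon^2)$. The one-loop term contributes $-x^2(8\Pi_0+2\Pi_1)$ to $y$, and the figure-eight contributes $2x(4x\Pi_0)^2+x(2x\Pi_1)^2$. The remaining two-loop diagram has two cubic vertices. To first order in the anomalous propagator it equals
\be
-4x^2n_0\int d\tau\,d^3r\,\left(2G^2\bar G-8xn_0FG\bar G\right),
\ee
and so contributes $4x\,\partial_\alpha\Sigma+32x^3\int FG\bar G$.

We have $F=(G+\bar G)/2\epsilon$, and the two terms contribute equally. The factor $1/\epsilon$ integrates the proper time of that line up to infinity, which turns $Q^{-3/2}$ in (\ref{sunset}) into $2/(AQ^{1/2})$. The $t$ integral then gives $\int FG\bar G=2\kappa$, where
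\be
\kappa=\sum_{n\ge1}k_n,\qquad k_n=\frac\pi{2n}+\sum_{A=1}^{n-1}\left(\frac1A+\frac1n\right)\arcsin\sqrt{\frac An},
\ee
and the sum is continued as before. The Euler--Maclaurin expansion of the shells is
\be
k_n=\pi\Big(\ln2+\frac14\Big)+\frac{\zeta_{1/2}}{n^{1/2}}-\frac{5\zeta_{-1/2}}{6n^{3/2}}-\frac{\pi}{24n^2}-\frac{131\zeta_{-3/2}}{120n^{5/2}}+O(n^{-7/2}).
\ee
The remainders at $n=1,2,3$ are $-0.0020$, $-0.0003$ and $-0.0001$, and we find $\kappa=0.923$. Adding the contributions,
\be\label{y}
y/x=1-12\theta+112\theta^2+64\kappa x^2+\dots
\ee
The first-order terms of (\ref{Z}) and (\ref{y}) agree with \cite{AMT}.

Two corrections to the action $S$ remain. The effective range enters through a two-gradient operator with coefficient $O(x^3)$. It alters (\ref{Z}) and (\ref{y}) only at $O(x^3)$, so it adds pure powers, and no logarithms, to $\mu_c$ and $\cN$ through fourth order.

The second correction is the three-body term $g_3|\psi|^6/6$. At momentum $k$ its coefficient is $64\pi(4\pi-3\sqrt3)(\hbar^2a^4/m)\ln(ka)$ plus a non-universal constant \cite{Wu,BN}. At thermal momenta, in our units, its logarithmic part is
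\be
g_3=hx^4L,\qquad h=32(4\pi-3\sqrt3).
\ee
It adds $-g_3\,g_{3/2}^3$ to the pressure and $3g_3\zeta_{3/2}^2$ to $R$.

We now solve $R=R_c$ for $\delta\equiv\mu_c-4\zeta_{3/2}x$. The logarithm in (\ref{Rc}) contributes $32\pi y^2L/Z_\mu$. By (\ref{Z}) and (\ref{y}),
\be\label{z}
\frac{y^2}{Z_\mu}=x^2(1+z_1x+z_2x^2+\dots),\qquad z_1=-20\zeta_{1/2}=29.207,\qquad z_2=256\zeta_{1/2}^2+128\kappa=664.1 .
\ee
Up to pure powers $x^3$ and $x^4$, and to terms of fifth order,
\be\label{delta}
\delta=\delta_2x^2+32\pi z_1x^3L+\left(32\pi z_2+3h\zeta_{3/2}^2\right)x^4L,\qquad\delta_2=32\pi L+K.
\ee
The second-order term is that of \cite{AT}. In terms of the constant $K_1$ of \cite{AMT},
\be\label{K}
K=16\pi\left[1+\ln(32\pi^3)-4K_1-144\pi^2\cR\right]=386.7,\qquad
K_1=\int_0^\infty\frac{d\alpha}{4\pi}\left[g_{1/2}^2-\frac{\pi}{e^\alpha-1}\right]=-0.630568 .
\ee

We turn to the integral (\ref{N}). In the outer cloud, $v\gg x^2$, the density is given by perturbation theory. In the core, $v\ll1$, it is given by $S_3$. Where the two ranges overlap, $D$ is a sum of terms $v^{j/2}\ln^kv$. We separate them with an analytic regulator, as in \cite{BS,ZMK}, replacing $v^{1/2}/\Gamma(3/2)$ by $v^{1/2+s}/\Gamma(3/2+s)$.

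Cut the integral at a point of the overlap, and extend each piece to the whole half-line. The parts added in this way combine into integrals of $v^{j/2+s}\ln^kv$ over $(0,\infty)$, which vanish by continuation in $s$. Therefore
\be
\cN=\lim_{s\to0}\,(\cN_{\rm out}+\cN_{\rm core}).
\ee

In $\cN_{\rm out}$, logarithms of $x$ enter only through $\delta$ and $g_3$. Since $\delta=O(x^2L)$, we need the pressure only through second order. It is the Hartree--Fock pressure plus \cite{HYL,AT}
\be\label{fn}
8x^2\sum_nf_ne^{n\mu},\qquad f_n=\sum_{i+j+k=n}\frac1{(i+k)(j+k)\sqrt{ijk}},
\ee
where $i,j,k\geq1$. In the Hartree--Fock part we use $\alpha$ as the integration variable, as in \cite{Briscese}. With $\Delta=\zeta_{3/2}-g_{3/2}(\alpha)$ one has $v=\alpha+\delta+4x\Delta$, and this part becomes $\int v^{3/2+s}d\Delta/\Gamma(5/2+s)$. Expanding and integrating by parts, its coefficient of $\delta^jx^k$ is
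\be
-\frac{4^k}{j!\,(k+1)!\,\Gamma(3/2+s-j-k)}\int_0^\infty d\alpha\,\Delta^{k+1}\alpha^{1/2+s-j-k}.
\ee
For $k=0$ this equals $\zeta_{3+s-j}/j!$. The term (\ref{fn}) adds $8x^2\sum f_nn^{-1/2-s}(1+n\delta)$. Setting $s=0$ in the coefficients that have no pole, we get
\be\label{out}
\cN_{\rm out}=\mathcal A(x,s)+\delta\left[\zeta_2+n_1x+n_2(s)x^2\right]+\tfrac12\delta^2\zeta_{1+s}-h\mathcal Tx^4L .
\ee
Here $\mathcal A$ is a power series in $x$, and
\begin{gather}
\mathcal A=\zeta_3-3\zeta_3b_1x+\Big(\frac{4}{3\sqrt\pi}\int_0^\infty\!d\alpha\,\frac{\Delta^3}{\alpha^{3/2}}+8\sum_n\frac{f_n}{\sqrt n}\Big)x^2+\dots,\label{A}\\
n_1=\frac1{\sqrt\pi}\int_0^\infty\!d\alpha\,\frac{\Delta^2}{\alpha^{3/2}},\qquad
\mathcal T=\frac1{\sqrt\pi}\int_0^\infty\!d\alpha\,\frac{g_{3/2}^3}{\alpha^{1/2}},\\
n_2(s)=-\frac{8}{3\Gamma(s-3/2)}\int_0^\infty\!d\alpha\,\Delta^3\alpha^{s-5/2}+8\sum_nf_nn^{1/2-s}.
\end{gather}
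The trapezoidal rule in $\ln\alpha$ with step $\ln2$, together with the expansion $\Delta=2\sqrt{\pi\alpha}+\zeta_{1/2}\alpha+\dots$, gives $n_1=16.430$, $\mathcal T=4.412$, and
\be
\int_0^\infty d\alpha\,\frac{\Delta^3}{\alpha^{3/2}}=50.660,\qquad
\int_0^\infty d\alpha\,\Delta^3\alpha^{s-5/2}=\frac{8\pi^{3/2}}s-78.92+O(s).
\ee

The sums require $f_n$ at large $n$. By the definition of $K_1$, the two corners $j+k\le J$ and $i+k\le J$, with $1\ll J\ll n$, contribute $2\pi n^{-3/2}(\ln J+\gamma_E+4K_1)$. The rest of the sum becomes an integral, equal to $2\pi n^{-3/2}\ln(2n/J)$. Expanding the summand further in the three corners,
\be\label{fasym}
n^{3/2}f_n\simeq2\pi(\ln n+c)+\frac{3\zeta_{1/2}^2}{n}+\frac{1.001}{n^2}+\frac{0.496}{n^3},\qquad c=\gamma_E+4K_1+\ln2 .
\ee
The last coefficient is read off from the exact $f_3$, $f_4$ and $f_5$, all of which are then reproduced to about $10^{-5}$. We use (\ref{fasym}) for $n\ge3$, and $f_1=f_2=0$. This gives $\sum f_nn^{-1/2}=2.211$, and the constant term of $\sum f_nn^{1/2-s}$ at $s=0$ is $7.237$. Hence
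\be\label{n2}
\begin{gathered}
n_2(s)=\frac{16\pi}{s^2}+\frac{16\pi(c-1)}{s}+\bar n_2+O(s),\\
\bar n_2=\frac{2\times78.92}{\sqrt\pi}+16\pi\Big(\frac83-\gamma_E-2\ln2\Big)+8\times7.237=182.3 .
\end{gathered}
\ee

In the core we may set $y=x$, $v=R-R_c$ and $D=\zeta_{3/2}+\langle|\psi|^2\rangle$, since corrections are of fifth order in $\cN$. By dimensional analysis, $\langle|\psi|^2\rangle/x$ is a function of $v/x^2$. Thus $\cN_{\rm core}$ equals $x^{4+2s}$ times a function of $s$, and logarithms arise only from the poles of that function. The density is finite at the critical point, so these poles come from large $v/x^2$. They can therefore be computed in perturbation theory, although the core itself is strongly coupled.

Let $q^2$ be the inverse static susceptibility of $S_3$, and let $w=\sqrt\pi x/q$. Kastening \cite{Kastening} gives the density through five loops in terms of the coefficients $a_3=-1.01209\times10^{-4}$, $a_4=2.99626\times10^{-5}$ and $a_5=-1.19872\times10^{-5}$. In our variables $d_{l-1}=-192\pi^2\,24^{l-2}a_l$, and
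\be\label{d}
\begin{gathered}
\langle|\psi|^2\rangle=-2\sqrt\pi\,q\,(1+d_2w^2+d_3w^3+d_4w^4+\dots),\\
d_2=8\ln\tfrac{16}9,\qquad d_3=-32.704,\qquad d_4=314.02 .
\end{gathered}
\ee
The relation between $R$ and $q$ follows from the fixed-dimension renormalization-group functions of the O(2) model \cite{RG},
\be
\begin{gathered}
\beta=g-g^2+0.402963g^3-0.314917g^4,\qquad \eta=0.0118519g^2+0.00098736g^3,\\
\gamma^{-1}=1-g/5+g^2/25-0.0259419g^3+0.0205324g^4 .
\end{gathered}
\ee
By their definitions, $dg/d\ln q^2=-\beta/(2-\eta)$ and $d\ln(dR/dq^2)/d\ln q^2=\gamma^{-1}-1$. With $g\simeq10w$ at small $w$, these integrate to
\be
g=10w(1-10w+120.444w^2-1651.97w^3),\qquad
\frac{dR}{dq^2}=1+4w-16w^2+145.887w^3-1793.99w^4 .
\ee
The constant in the next integration is fixed by the two-loop relation
\be
R=q^2+8\sqrt\pi xq+32\pi x^2\left[\ln\frac M{6\sqrt\pi q}+\frac12\right]+O(x^3).
\ee
Subtracting (\ref{Rc}), we find
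\be\label{v}
\begin{gathered}
v=q^2(1+8w-16\ell w^2+v_3w^3+v_4w^4+\dots),\qquad v_3=-291.774,\qquad v_4=1793.99,\\
\ell=\ln(q^2/x^2)-\ell_0,\qquad \ell_0=1+\ln(256\pi^3/9)-144\pi^2\cR .
\end{gathered}
\ee

We insert (\ref{d}) and (\ref{v}) in $\cN_{\rm core}=\int v^{3/2+s}(-dD)/\Gamma(5/2+s)$. The poles at $s=0$ come from the term in $dq/q$. This term is $\pi^{5/2}x^4q^{2s}d\ell$ times the coefficient of $w^4$ in
\be
\frac{(1+8w-16\ell w^2+v_3w^3+v_4w^4)^{3/2+s}\,(1-d_2w^2-2d_3w^3-3d_4w^4)}{\Gamma(5/2+s)}.
\ee
The binomial expansion gives that coefficient as
\be\label{coef}
\frac1{\Gamma(1/2+s)}\left[128\ell^2+\Big(256-512s+\frac{32d_2}{1+2s}\Big)\ell+r_0+O(s)\right],
\ee
where the $O(s)$ term does not depend on $\ell$, and
\be
r_0=128+8v_3+2v_4-32d_2-32d_3-4d_4=1025.0 .
\ee
We now use $\int_0^\infty\ell^ke^{s\ell}d\ell=k!/(-s)^{k+1}$ and expand the Gamma function. Up to a constant times $x^4$ and to terms that vanish with $s$,
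\be\label{core}
\cN_{\rm core}=\pi^2x^4e^{s\Lambda}\Big(1-\frac{\pi^2s^2}4\Big)\left[-\frac{256}{s^3}+\frac{\rho_2}{s^2}+\frac{\rho_1}s\right],
\ee
with
\be
\begin{gathered}
\Lambda=2L+\ell_0+\gamma_E+2\ln2=2L+7.0169,\\
\rho_2=256\Big(1+\ln\frac{16}9\Big),\qquad \rho_1=-512-64d_2-r_0=-1831.5 .
\end{gathered}
\ee

The two regions provide a check on each other. Equations (\ref{K}) and (\ref{v}) imply $\delta_2=16\pi(\Lambda-\ln\frac{16}9-c)$. By (\ref{n2}), the poles of (\ref{out}) that contain $\Lambda$ are then
\be
\pi^2x^4\left[\frac{256\Lambda}{s^2}+\frac{128\Lambda^2-\rho_2\Lambda}{s}\right].
\ee
They cancel exactly against those of (\ref{core}). The poles that do not contain $\Lambda$ must cancel against the $x^4$ term of $\mathcal A$, which carries no logarithm of $x$.

Adding the finite parts, we obtain
\be\label{Nfinal}
\cN=\zeta_3+12.355\,x+(165.37L+691.9)x^2+\left[32\pi(n_1+z_1\zeta_2)L+C_3\right]x^3+\left[P(L)+C_4\right]x^4+O(x^5L^3),
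\ee
where $C_3$ and $C_4$ are constants, $32\pi(n_1+z_1\zeta_2)=6481.6$, and
\begin{align}
P(L)={}&\pi^2\left[-\frac{128}3\Lambda^3+\frac{\rho_2}2\Lambda^2+(\rho_1+64\pi^2)\Lambda\right]+\frac{\gamma_E}2\delta_2^2+\bar n_2\delta_2\nonumber\\
&+\left[32\pi(z_1n_1+z_2\zeta_2)+h\,(3\zeta_{3/2}^2\zeta_2-\mathcal T)\right]L\nonumber\\
={}&-\frac{1024\pi^2}3L^3-2.458\times10^4L^2+1.135\times10^5L+{\rm const}.\label{P}
\end{align}

It remains to eliminate $x$ in favor of $x_0$. With $\phi=\frac16\ln(\cN/\zeta_3)$, Eq.~(\ref{N}) reads $T_c/T_c^0=x^2/x_0^2$ and $\ln x_0=\ln x+\phi$. Lagrange inversion gives
\be
\frac{\Delta T_c}{T_c^0}=2\sum_{k\ge1}\frac{(-1)^k}{k!}\Big(2+x_0\frac{d}{dx_0}\Big)^{k-1}\phi(x_0)^k .
\ee
With $L_0=\ln x_0$, our result is
\begin{align}
\frac{\Delta T_c}{T_c^0}={}&-3.426\,x_0-(45.857L_0+162.5)\,x_0^2+(-933.3L_0+c_3)\,x_0^3\nonumber\\
&+\left[\frac{1024\pi^2}{9\zeta(3)}L_0^3+1.31\times10^4L_0^2+4.48\times10^4L_0+c_4\right]x_0^4+O(x_0^5L_0^3).\label{final}
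\end{align}
The constants $c_3$ and $c_4$ depend on the effective range. The constant $c_4$ depends also on the three-body coupling and on the full critical equation of state. We have not computed them, and they do not enter any of the logarithms shown. The coefficients of $x_0^3L_0$ and $x_0^4L_0^3$ are purely perturbative. The other two new coefficients involve $\cR$. A recent redetermination \cite{lattice} raises $K$ to $388.0(4)$, which changes them by less than one percent.

The second-order constant in (\ref{final}) differs from the value $-155.0$ of \cite{AT}. The difference is $4\zeta_{3/2}^2/3\zeta_3=7.57$, which is the first term in the square bracket of their Eq.~(3.12) and which we do not find. The Hartree--Fock part of (\ref{A}) reproduces the independently known $b_2=18.776$ of \cite{Briscese}, and this supports our value. The logarithms of $\cN$ are unaffected by this point. In (\ref{final}) it affects only the coefficient of $x_0^4L_0$ among the new terms.

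The same calculation identifies the leading singularity of the mean-field remainder of \cite{Briscese}. In that approximation $\delta=0$, $v=q^2(1+8w)$ and $d_j=0$, so the bracket in (\ref{coef}) reduces to $r_0=128$. The mean-field shift is therefore a cubic polynomial followed by
\be
\frac{256\pi^2}{3\zeta(3)}\,x_0^4L_0+O(x_0^4).
\ee
It misses the logarithms of second and third order, and two powers of the logarithm at fourth order.

These results bear on the $^{39}$K data, but they do not provide a fit to them. The ratio of the $x_0^3L_0$ term to the $x_0^2L_0$ term in (\ref{final}) is $20.4\,x_0$, which reaches $0.8$ at $x_0=0.04$. Neither mean-field theory nor (\ref{second}) is thus controlled over the measured range, and the fitted $b_2$ cannot be identified with a Taylor coefficient. The disagreement with mean-field theory is accordingly no evidence for an inelastic width. Moreover, the loss coefficient $(1$--$5)\times10^{-10}\,{\rm cm^3/s}$ inferred in \cite{Briscese}, at the critical density $1.4\times10^{13}\,{\rm cm^{-3}}$, implies a loss time below one millisecond, which is shorter than a trap period. A quantitative comparison at the largest $x_0$ would require $c_3$, $c_4$ and probably a resummation.

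In conclusion, the non-analytic part of the condensation temperature of a harmonically trapped Bose gas is fixed by the scattering length alone through fourth order, and is given by (\ref{final}). It combines the two-loop corrections to the critical chemical potential, the three-body logarithm, and the contribution of the critical core, which produces the cube of the logarithm.

\end{document}
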